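\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont,booktabs}
\usepackage[font={footnotesize}]{caption}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtagform{brackets}{[}{]}
\usetagform{brackets}

\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\myS}{\mathsf{S}}
\newcommand{\MCB}{\mathsf{MCB}}
\newcommand{\DSC}{\mathsf{DSC}}
\newcommand{\UNC}{\mathsf{UNC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand*{\QEDB}{\null\nobreak\hfill\ensuremath{\square}}

\title{The CORP score decomposition in random samples:\\
Sharp bias bounds and limit theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The CORP decomposition uses isotonic regression to split the mean score of a
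probabilistic classifier into miscalibration ($\MCB$), discrimination, and
uncertainty components. The components are known to be nonnegative. However,
the regression is fitted and scored on the same $n$ cases, so $\MCB$ is biased
upward. We determine this bias without any assumption on the joint
distribution of forecast and outcome. For every proper scoring rule $\myS$,
the largest possible bias, multiplied by $n^{2/3}$, converges to
$\kappa\|\myS\|$. Here $\kappa=0.996\ldots$ is the expected maximum of Brownian
motion minus a parabola, and $\|\myS\|\in[0,\infty]$ is an explicit integral
that is finite for the Brier and logarithmic scores. At every sample size the
bias is at most $2.8\,\|\myS\|\,n^{-2/3}$. We also find the $n^{-2/3}$ term for
each individual distribution, the exact worst-case $n^{-1/2}$ constant for
bounded scores with jumps, and an exponential tail bound. For the Brier,
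logarithmic, and related scores we prove that the components are
asymptotically normal in strongly mixing time series.
\end{abstract}

\section{Introduction}

Probability forecasts can be taken at face value only if they are calibrated,
so that events occur as often as they are predicted to. Any numerical measure
of miscalibration is computed from a finite record, and in a finite record
even a flawless forecaster appears miscalibrated. To interpret such a measure,
one needs to know how much of it is due to chance. We answer this question for
the CORP score decomposition of Dimitriadis, Gneiting, and Jordan (\ref{DGJ}),
which recalibrates forecasts with the pool-adjacent-violators (PAV) algorithm.

\section{CORP score decomposition: Sample and population}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be forecast--outcome pairs with common law $P$
on $[0,1]\times\{0,1\}$. They are independent unless we say otherwise. Write
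$\hat X_1,\ldots,\hat X_n$ for the PAV-recalibrated forecasts and $\bar Y$ for
the event frequency. Under a proper scoring rule $\myS$, the mean score equals
$\MCB_n-\DSC_n+\UNC_n$, where $\UNC_n=\frac1n\sum_i\myS(\bar Y,Y_i)$ and
\[
\MCB_n=\frac1n\sum_{i=1}^n\big(\myS(X_i,Y_i)-\myS(\hat X_i,Y_i)\big),\qquad
\DSC_n=\frac1n\sum_{i=1}^n\big(\myS(\bar Y,Y_i)-\myS(\hat X_i,Y_i)\big).
\]

The population counterpart of $\bar Y$ is $r=\E Y$. That of the PAV fit is
$C=c(X)$, the $L^2(P)$ projection of $Y$ on the nondecreasing functions of
$X$. It takes values in $[0,1]$ and satisfies
\begin{equation}\label{eq:iso}
\E[Y\mid C]=C,\qquad \E\big[(Y-C)\one(X\in U)\big]\le0
\end{equation}
for every upper set $U$, that is, every set $(x,1]$ or $[x,1]$
(\ref{Brunk}, \ref{BBBB}). If the conditional event probability (CEP)
$\E[Y\mid X=x]$ is nondecreasing, it coincides with $c$, but we do not assume
this. The law $P$ is calibrated if $\E[Y\mid X]=X$. With $C_i=c(X_i)$, define
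the remainder
\[
R_n=\frac1n\sum_{i=1}^n\big(\myS(C_i,Y_i)-\myS(\hat X_i,Y_i)\big)\ge0,
\]
and let $R_n^0$ be the remainder of a constant forecast. Then
\begin{equation}\label{eq:lin}
\begin{pmatrix}\MCB_n\\ \DSC_n\\ \UNC_n\end{pmatrix}
=\frac1n\sum_{i=1}^n\psi_i+
\begin{pmatrix}R_n\\ R_n-R_n^0\\ -R_n^0\end{pmatrix},
\qquad
\psi_i=\begin{pmatrix}\myS(X_i,Y_i)-\myS(C_i,Y_i)\\
\myS(r,Y_i)-\myS(C_i,Y_i)\\ \myS(r,Y_i)\end{pmatrix}.
\end{equation}
The population components $\MCB$, $\DSC$, and $\UNC$ are the entries of
$\E\psi_1$. Thus $\E R_n$ is the bias of $\MCB_n$ whenever the forecast has a
finite expected score. If $P$ is calibrated, then $\MCB_n=R_n$.

The main theorem of ref.~(\ref{DGJ}, Thm.~1) states that the decomposition is
exact and that $\MCB_n$ and $\DSC_n$ are nonnegative, and it identifies the
samples on which they vanish. It has been extended to other functionals
(\ref{GR}) and to distributional forecasts (\ref{Arnold}). These results
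concern a given sample and do not relate it to the population. Dimitriadis and
Puke (\ref{DP}) develop inference for decompositions based on linear
recalibration. They note that the isotonic version is prone to bias and that
its asymptotic behavior is unclear, especially for time series. Resin
(\ref{Resin}) also lists its bias as a topic for future research.

The closest quantitative results that we know of come from the theory of
isotonic regression. For squared error, the order $n^{-2/3}$ is classical,
with constants that are not sharp (\ref{Zhang}, \ref{Bellec}). Exact limits
for global error measures are known when the regression function is smooth and
strictly monotone (\ref{Groeneboom}, \ref{Durot}). Over all bounded proper
scores, the gain from monotone recalibration can be estimated at the rate
$n^{-1/2}$, up to logarithms (\ref{Gopalan}). We strengthen the CORP theorem
in three ways.

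\paragraph{Sharpness} We bound the bias for all $P$ and $n$, and we find the
best asymptotic constant for each scoring rule. This identifies precisely the
rules, bounded or not, for which the bias is uniformly of order $n^{-2/3}$.

\paragraph{Expansion} For these rules and every $P$, we find the limit of
$n^{2/3}R_n$. The CEP need not be smooth or monotone, and the forecast values
may have any distribution.

\paragraph{Inference} We give an explicit tail bound for $R_n$, and a central
limit theorem for the three components under serial dependence.

\section{The size of the bias: Sharp constants for proper scoring rules}

As usual, scoring rules are taken to be finite for $x\in(0,1)$ and continuous
at $x=0$ and $x=1$, where the value $+\infty$ is allowed. Put
$s(\theta)=\theta(1-\theta)$. By Schervish's representation (\ref{Schervish},
\ref{Ehm}), a proper rule can be written, up to a function of $y$ alone, as
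\begin{equation}\label{eq:mix}
\myS(x,y)=\int_{(0,1)}\big((\theta-y)\one(x>\theta)+(1-\theta)y\big)\,dH(\theta),
\end{equation}
where $H$ is a measure with $\int s\,dH<\infty$. At an atom $\theta$ of $H$,
the indicator may take any value in $[0,1]$ when $x=\theta$. This choice does
not affect the mean score of a calibrated forecast, and hence does not affect
$\E R_n$, so we work with Eq.~[\ref{eq:mix}] as written. Bounded rules
correspond to finite $H$, and jumps to atoms. We define
\[
\|\myS\|=\Big(\int_0^1h(\theta)^{3/2}\,\theta(1-\theta)\,d\theta\Big)^{2/3}
\]
if $H$ has a Lebesgue density $h$, and $\|\myS\|=\infty$ otherwise. For a
two-sided standard Brownian motion $W$, let
\[
\kappa=\E\max_{t\in\real}\big(W(t)-t^2/2\big)=0.99619\ldots,
\]
where the numerical value is from ref.~(\ref{JLM}). Our main result is
Theorem~1 in Appendix~C. It gives the following properties.
\begin{itemize}
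\item For every $P$ and $n$, we have $0\le\E R_n\le2.8\,\|\myS\|\,n^{-2/3}$.
\item For every proper scoring rule,
$n^{2/3}\sup_P\E R_n\to\kappa\|\myS\|$.
\item If $\|\myS\|<\infty$, then for every $P$,
\begin{equation}\label{eq:limit}
n^{2/3}R_n\longrightarrow
\kappa\int_0^1h(\theta)\,s(\theta)^{2/3}q(\theta)^{1/3}\,d\theta
\quad\text{in }L^1,
\end{equation}
where $q$ is the density of the absolutely continuous part of the law of $C$.
\item For a bounded rule, $n^{1/2}\sup_P\E R_n$ converges to an explicit
constant, which is positive exactly when the rule has a jump.
\end{itemize}

\begin{table}[t]
\centering\footnotesize
\caption{Largest bias of $\MCB_n$ over all distributions, to first order.
\label{tab:bias}}
\begin{tabular}{lllll}
\toprule
Score & $H$ & $\|\myS\|$ & Largest bias & Least favorable law of $C$\\
\midrule
Brier & $2\,d\theta$ & $(2/9)^{1/3}$ & $0.603\,n^{-2/3}$ & Beta$(2,2)$\\
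Logarithmic & $d\theta/s(\theta)$ & $\pi^{2/3}$ & $2.137\,n^{-2/3}$
 & Beta$(\frac12,\frac12)$\\
Misclassification error & mass $2$ at $\frac12$ & $\infty$
 & $0.798\,n^{-1/2}$ & point mass at $\frac12$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:bias} gives examples. At $n=86$, the size of the precipitation
data set in ref.~(\ref{DGJ}), the entry for the Brier score is $0.031$. This is
only a first-order, worst-case figure, but it is comparable to the $\MCB$
values reported there, which range from $0.017$ to $0.066$.

When $\|\myS\|<\infty$, Eq.~[\ref{eq:limit}] applied to a constant forecast
gives $n^{2/3}R_n^0\to0$. So $\MCB_n$ and $\DSC_n$ are inflated by the same
amount to this order. For a calibrated forecast, Eq.~[\ref{eq:limit}] is the
limit of $n^{2/3}\MCB_n$ itself.

The worst-case constant does not follow from Eq.~[\ref{eq:limit}], because the
worst $P$ may depend on $n$. For instance, the forecast values could lie on a
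grid of mesh $n^{-1/3}$, where the usual local limit theory does not apply.
The key step is Lemma~3 in Appendix~B. It bounds the bias at each threshold by
an affine functional of the law of $C$, and the bound is asymptotically exact
where that law has a density.

\section{Uncertainty quantification: Tail bounds and serial dependence}

For the logarithmic score and any $P$, Theorem~2 in Appendix~D shows that
\begin{equation}\label{eq:tail}
R_n\le\frac32\Big(\frac\pi n\Big)^{2/3}+\frac{2\log(n+1)+t}{n}
\end{equation}
with probability at least $1-e^{-t}$. Half of this bound applies to the Brier
score. As $\MCB_n=R_n$ under calibration, we obtain conservative critical
values for $\MCB_n$ in closed form.

The same calculation controls the number of bins in the CORP reliability
diagram. Rossellini et al.~(\ref{Rossellini}) show that its largest possible
value is of order $n^{2/3}$, and they conjecture that its expectation is
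$O(n^{1/3})$ under independent sampling. Theorem~2 confirms this for
continuously distributed forecasts with a nondecreasing CEP.

Forecast records are often serially dependent. Theorem~3 in Appendix~E shows
that the remainders in Eq.~[\ref{eq:lin}] are still negligible at the scale
$n^{-1/2}$ in stationary, strongly mixing sequences. The components are then
asymptotically normal, with the same limit as if $c$ and $r$ were known. For
the Brier score it suffices that the mixing coefficients be summable, which is
the classical condition for asymptotic normality of the mean score itself.
Since Eq.~[\ref{eq:lin}] holds for each forecaster separately, the result also
covers differences in $\MCB$ or $\DSC$ between jointly mixing competitors.

\section{Discussion}

The nonnegativity of the CORP components comes from fitting and scoring on the
same data. Our results quantify the cost. When $\|\myS\|$ is finite, it is a
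shift in $\MCB_n$ and $\DSC_n$ of order at most $n^{-2/3}$, whose leading term
is deterministic. For bounded rules with jumps, such as the misclassification
error, the bias can be of the same order as the standard error.

Some questions remain open. The best constant that is valid at all sample
sizes lies between $\kappa$ and $2.8$, and we have not decided whether it
equals $\kappa$. For rules with $\|\myS\|=\infty$ we find the exact worst-case
rate only if the rule is bounded and has a jump. Under calibration we identify
the limit of $n^{2/3}\MCB_n$, but not the fluctuations around it. Finally, our
bound on the number of bins does not cover tied forecast values or
nonmonotone CEPs.

\section*{Appendix A: Reduction to random walks}

Let $\mu$ be the law of $C$. By Eq.~[\ref{eq:iso}], every upper set $U$
satisfies
\[
\E[(Y-\theta)\one(X\in U)]\le\E(C-\theta)_+=\E[(Y-\theta)\one(C>\theta)].
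\]
Applied to the empirical distribution, this shows that
$\{i:\hat X_i>\theta\}$ maximizes $\sum_i(Y_i-\theta)$ over upper sets.
Moreover, $\E\,\myS(C,Y)\le\int s\,dH<\infty$. Hence Eq.~[\ref{eq:mix}] gives
\begin{equation}\label{eq:rep}
nR_n=\int M_n\,dH,\qquad
M_n(\theta)=\max_U\sum_{i=1}^n(Y_i-\theta)
\big(\one(X_i\in U)-\one(C_i>\theta)\big)\ge0 .
\end{equation}
We write $b_n(\theta)=\E M_n(\theta)$. The following coupling removes ties and
nonmonotone CEPs from all upper bounds.

\paragraph{Lemma 1} There are a nondecreasing function $f:(0,1)\to[0,1]$ and
variables $V_i$, each a fixed function of $(X_i,Y_i)$ and an independent
uniform variable $\zeta_i$, such that $V_i$ is uniform on $(0,1)$,
$\E[Y_i\mid V_i]=f(V_i)=C_i$, and almost surely, for all $\theta$,
\[
M_n(\theta)\le M_n^*(\theta):=\max_{0\le v\le1}\sum_{i=1}^n(Y_i-\theta)
\big(\one(V_i>v)-\one(C_i>\theta)\big).
\]
The pairs $(X_i,Y_i)$ need not be independent.

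\paragraph{Proof} Let $F$ be the distribution function of $X$, and put
$V^\circ=F(X-)+\zeta\,(F(X)-F(X-))$ and $f=c\circ F^{-1}$. Then $V^\circ$ is
uniform, $X=F^{-1}(V^\circ)$, and $C=f(V^\circ)$ almost surely. If
$r\in\{0,1\}$, take $V=V^\circ$. Otherwise let $G_y$ be the distribution
function of $V^\circ$ given $Y=y$, which is continuous, and let
\[
\tilde G_1(v)=\frac1r\int_0^vf,\qquad
\tilde G_0(v)=\frac1{1-r}\int_0^v(1-f),\qquad
V=\tilde G_Y^{-1}\big(G_Y(V^\circ)\big).
\]
Given $Y=y$, the variable $V$ has distribution function $\tilde G_y$. So $V$
is uniform and $\E[Y\mid V]=f(V)$.

The probability $\PP(V^\circ>v\mid X,Y)$ is a convex combination of
$\one(X>x)$ and $\one(X\ge x)$, where $x=F^{-1}(v)$. Thus
Eq.~[\ref{eq:iso}] yields $\E[(Y-C)\one(V^\circ>v)]\le0$, which means that
$\tilde G_1\le G_1$ and $\tilde G_0\ge G_0$. Consequently $V\ge V^\circ$ when
$Y=1$, and $V\le V^\circ$ when $Y=0$. So $f(V)-C$ has constant sign on each of
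these two events. Its integral over each is zero, because
$\E[Yf(V)]=\int f^2=\E[YC]$ and $\E f(V)=\E C$. Hence $f(V)=C$.

Finally, every set $\{i:X_i\in U\}$ has the form $\{i:V_i^\circ>v\}$, and
$(Y_i-\theta)\one(V_i^\circ>v)\le(Y_i-\theta)\one(V_i>v)$. \QEDB

\paragraph{} In the independent case, condition on the $V_i$ and sort the
sample by them. The values $f(V_i)$ become numbers $p_1\le\cdots\le p_n$, and
the outcomes become independent Bernoulli$(p_i)$ variables $y_i$. With
$m=\#\{i:p_i\le\theta\}$ we have $M_n^*(\theta)=\max(M^-,M^+)$, where
\begin{equation}\label{eq:walk}
M^-=\max_{0\le k\le m}\sum_{k<i\le m}(y_i-\theta),\qquad
M^+=\max_{m\le k\le n}\sum_{m<i\le k}(\theta-y_i).
\end{equation}

\section*{Appendix B: Bounds on the bias at a threshold}

\paragraph{Lemma 2} For every $P$ and $n$,
\[
\int_0^1\frac{b_n(\theta)^3}{s(\theta)^2}\,d\theta\le\frac{351}{16}\,n<2.8^3\,n.
\]

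\paragraph{Proof} By Lemma~1 and Jensen's inequality, it suffices to prove the
bound for $\E M^-+\E M^+$ with $p_1,\ldots,p_n$ fixed.

Let $0\le a<\theta$. Using independent uniform variables $u_i$, write
$y_i=\one(u_i\le p_i)\le\one(u_i\le a)+\one(a<u_i\le p_i)$. Then
\[
\E M^-\le A+\E Q,\qquad A=A(a,\theta)=\sum_{i:\,p_i\le\theta}(p_i-a)_+,
\]
where $Q$ is the all-time maximum of a random walk started at zero with steps
distributed as $\eta=\text{Bernoulli}(a)-\theta$.

We bound $\E Q$ by Kingman's method (\ref{Kingman}). The variable $Q$ has
exponential tails and the same law as $(Q+\eta)_+$, with $\eta$ independent of
$Q$. Put $I=(Q+\eta)_-$. Comparing first and second moments gives
$\E I=\theta-a$ and $2(\theta-a)\E Q=\E\eta^2-\E I^2$. Here
$\E\eta^2=a(1-a)+(\theta-a)^2$. As $I=0$ when $\eta>0$, the Cauchy--Schwarz
inequality gives $\E I^2\ge(\theta-a)^2/(1-a)$. Therefore
\[
\E Q\le B=B(a,\theta)=\frac{a(1-\theta)}2\Big(\frac1{\theta-a}+\frac1{1-a}\Big).
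\]

As functions of $a\in[0,\theta)$, both $A$ and $B$ are continuous, $A$ is
nonincreasing, and $B$ increases strictly from $0$ to $\infty$. So there is a
unique $a=a(\theta)$ with $B=2A$. Since $A$ is nondecreasing and $B$ is
nonincreasing in $\theta$, the function $a(\theta)$ is nondecreasing. At this
choice $(A+B)^3=\frac{27}4AB^2$, and so
\begin{equation}\label{eq:kernel}
\int_0^1\frac{(\E M^-)^3}{s^2}\,d\theta\le\frac{27}{16}\sum_{i=1}^n
\int_{p_i}^1\big(p_i-a(\theta)\big)_+\Big(\frac{2B}{s}\Big)^2d\theta .
\end{equation}
We always have $2B/s\le1/(\theta-a)+1/(1-a)$. If $a\le\frac12$, then
$a/(1-a)\le1$, and this improves to $2B/s\le1/(\theta-a)$.

Fix $p=p_i<1$. Put $u=\theta-p$ and $\rho(u)=(p-a(p+u))_+$, which is
nonincreasing in $u$. Unless $\rho$ vanishes identically, there is a $u_0>0$
such that $\rho(u)\ge u_0$ for $u<u_0$ and $\rho(u)\le u_0$ for $u>u_0$. The
map $\rho\mapsto\rho/(u+\rho)^2$ increases on $[0,u]$ and decreases
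afterwards. Hence
\[
\int_0^{1-p}\frac{\rho(u)\,du}{(u+\rho(u))^2}\le
\int_0^\infty\frac{u_0\,du}{(u+u_0)^2}=1,
\qquad
\int_0^{1-p}\frac{\rho(u)\,du}{(1-p+\rho(u))^2}\le\frac14 .
\]
So the $i$th integral in Eq.~[\ref{eq:kernel}] is at most $1$ if
$p_i\le\frac12$. By Minkowski's inequality it is at most $(1+\frac12)^2$ in
any case.

The reflection $(p,y,\theta)\mapsto(1-p,1-y,1-\theta)$ interchanges $M^-$ and
$M^+$, except at finitely many $\theta$. So the two integrals that belong to
index $i$ add up to at most $1+\frac94$. With $(x+x')^3\le4(x^3+x'^3)$ we
obtain the bound $4\cdot\frac{27}{16}\cdot\frac{13}4\,n=\frac{351}{16}\,n$.
\QEDB

\paragraph{Lemma 3} There are a symmetric random variable $T$ with
$\E T_+^2=\kappa/3$ and an absolute constant $K$ such that, for all $P$, $n$,
$\theta$, and $\ell,\eta>0$, with $\delta=n^{-1/3}$,
\begin{align}
\delta\,b_n(\theta)&\le\frac{2\kappa}{3\ell}
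+\delta^{-2}\int\E\big(\delta\ell\,s(p)T-|p-\theta|\big)_+\,\mu(dp)
+Kn^{-1/12},\label{eq:affine}\\
b_n(\theta)&\le\Big(\frac{2n}\pi\,\big(s(\theta)+\eta\big)\,
\mu[\theta-\eta,\theta+\eta]\Big)^{1/2}+\frac1{4\eta}+Kn^{1/4}.\label{eq:window}
\end{align}

\paragraph{Proof} We first prove an inequality for Brownian motion. Let $G$ be
the greatest convex minorant of $W(t)+t^2/2$ on $\real$, a process studied by
Groeneboom (\ref{Groeneboom}), and let $G'$ be its right derivative. Put
\[
\Gamma(t)=W(t)+t^2/2-G(t)\ge0,\qquad \xi(t)=G'(t)-t .
\]
A time shift turns $W(t)+t^2/2$ into a copy of itself plus an affine function,
so $(\Gamma,\xi)$ is stationary. As $G$ has only countably many kinks, it is
therefore almost surely differentiable at $0$. Time reversal then shows that
$T=\xi(0)$ is symmetric.

By definition, $-W(t)=\Gamma(0)-\Gamma(t)-\int_0^t\xi$. Hence, for every
interval $I\ni0$ and every locally integrable function $d\ge0$,
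\begin{equation}\label{eq:path}
\sup_{t\in I}\Big(-W(t)-\Big|\int_0^td\,\Big|\Big)\le
\Gamma(0)+\int_I\big(-\sgn(t)\xi(t)-d(t)\big)_+\,dt .
\end{equation}
For $I=\real$ and $d(t)=|t|$, the integrand is $(-\sgn(t)G'(t))_+$, and both
sides equal $-\min G$. Now take $d(t)=\lambda|t|$. Expectations and Brownian
scaling give
\[
\kappa\lambda^{-1/3}\le\E\Gamma(0)+\lambda^{-1}\E T_+^2\qquad(\lambda>0),
\]
with equality at $\lambda=1$. So both moments are finite, and the two sides
have the same derivative at $\lambda=1$. This gives $\E T_+^2=\kappa/3$, which
is a known identity (\ref{Janson}), and $\E\Gamma(0)=2\kappa/3$. Applying
Eq.~[\ref{eq:path}] to general $d$, and using that $\ell^{-1}W(\ell^2t)$ is
again a Brownian motion, we obtain
\begin{equation}\label{eq:BM}
\E\sup_{t\in I}\Big(-W(t)-\Big|\int_0^td\,\Big|\Big)\le
\frac{2\kappa}{3\ell}+\int_I\E\big(\ell T-d(t)\big)_+\,dt .
\end{equation}

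We return to Eq.~[\ref{eq:walk}] and use a theorem of Sakhanenko
(\ref{Sakhanenko}; see also \ref{Shao}). It states that independent centered
variables $\varepsilon_i$ can be coupled with independent centered Gaussian
variables $g_i$ of the same variances so that
$\E\max_{k\le n}|\sum_{i\le k}(\varepsilon_i-g_i)|^4\le
K_0\sum_{i\le n}\E\varepsilon_i^4$, with an absolute constant $K_0$. Thus
replacing $\varepsilon_i=y_i-p_i$ by $g_i$ changes $\E\max(M^-,M^+)$ by at
most $Kn^{1/4}$.

Indices with $s(p_i)=0$ contribute only negative drift and may be dropped.
Represent the other $g_i$ as increments of $W$ over consecutive intervals of
lengths $s(p_i)$, with the origin separating $i\le m$ from $i>m$. Let $I$ be
the union of these intervals, and let $d=|p_i-\theta|/s(p_i)$ on the $i$th of
them. The Gaussian version of $\max(M^-,M^+)$ is at most the supremum in
Eq.~[\ref{eq:BM}]. Hence
\[
\E\max(M^-,M^+)\le\frac{2\kappa}{3\ell}
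+\sum_{i=1}^n\E\big(\ell s(p_i)T-|p_i-\theta|\big)_++Kn^{1/4}.
\]
Replacing $\ell$ by $\delta\ell$ and averaging over the $V_i$ gives
Eq.~[\ref{eq:affine}].

The indices with $|p_i-\theta|\le\eta$ occupy a time interval that contains
the origin. Its length $v$ is at most $s(\theta)+\eta$ times their number, and
the maximum of $-W$ over it has mean $(2v/\pi)^{1/2}$. Outside this interval
$d\ge4\eta$, so the further gain on either side has mean at most $1/(8\eta)$.
Jensen's inequality now gives Eq.~[\ref{eq:window}]. \QEDB

\section*{Appendix C: Bias of the CORP score decomposition}

\paragraph{Theorem 1} For every proper scoring rule $\myS$, the remainder in
Eq.~[\ref{eq:lin}] satisfies the following. Suprema are over all laws $P$ on
$[0,1]\times\{0,1\}$.
\begin{itemize}
\item[(a)] $0\le\E R_n\le2.8\,\|\myS\|\,n^{-2/3}$ for every $P$ and $n$.
\item[(b)] $\lim_{n\to\infty}n^{2/3}\sup_P\E R_n=\kappa\|\myS\|$, whether
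$\|\myS\|$ is finite or not. If $0<\|\myS\|<\infty$, the limit is attained by
the calibrated forecast whose density is proportional to $h^{3/2}s$.
\item[(c)] If $\|\myS\|<\infty$, then Eq.~[\ref{eq:limit}] holds for every $P$.
\item[(d)] If $H$ is finite, then
\[
\lim_{n\to\infty}n^{1/2}\sup_P\E R_n=
\Big(\frac2\pi\sum_\theta s(\theta)H(\{\theta\})^2\Big)^{1/2}.
\]
\end{itemize}

\paragraph{Proof} Throughout, $\delta=n^{-1/3}$, so that
$n^{2/3}R_n=\delta\int M_n\,dH$ by Eq.~[\ref{eq:rep}].

\medskip\noindent\emph{Part (a).} For a function $g$ on $(0,1)$, put
$\|g\|=(\int|g|^{3/2}s)^{2/3}$. H\"older's inequality and Lemma~2 give
\begin{equation}\label{eq:holder}
\delta\int|g|\,b_n\le2.8\,\|g\| .
\end{equation}
The claim is the case $g=h$.

\medskip\noindent\emph{Part (c).} Call $\theta\in(0,1)$ regular if the
distribution function of $\mu$ has a finite derivative $q(\theta)$ there.
Almost every $\theta$ is regular, and $q$ is the density of the absolutely
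continuous part of $\mu$. Put $\beta=\kappa(qs^2)^{1/3}$. At a regular point,
the measures $\mu_\delta(A)=\delta^{-1}\mu(\theta+\delta A)$ converge vaguely
to $q(\theta)$ times Lebesgue measure. They also satisfy
$\mu_\delta[-u,u]\le K_\theta u$ for all $u$ and $\delta$, with some finite
$K_\theta$.

The middle term in Eq.~[\ref{eq:affine}] equals
$\E\int(\ell s(\theta+\delta u)T-|u|)_+\,\mu_\delta(du)$. The inner integral is
at most $K_\theta\ell^2T_+^2$, and it converges to
$q(\theta)\ell^2s(\theta)^2T_+^2$. By dominated convergence,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\delta\,b_n(\theta)\le
\inf_{\ell>0}\Big(\frac{2\kappa}{3\ell}
+\frac\kappa3\,q(\theta)s(\theta)^2\ell^2\Big)=\beta(\theta).
\end{equation}

For a lower bound we use the standard cube root localization (\ref{KP}). Fix
$\rho>0$ and let
\[
Z_n(u)=\delta\sum_{i=1}^n(Y_i-\theta)
\big(\one(C_i>\theta+\delta u)-\one(C_i>\theta)\big),\qquad
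\tilde M_n(\theta)=\min\Big(\rho,\sup_{|u|\le\rho}Z_n(u)\Big).
\]
Since $\{c>\theta+\delta u\}$ is an upper set,
$0\le\tilde M_n\le\delta M_n$. From $\E[Y\mid C]=C$ and the convergence of
$\mu_\delta$, the mean of $Z_n(u)$ tends to $-q(\theta)u^2/2$, uniformly for
$|u|\le\rho$. Likewise, its covariance function tends to that of
$(q(\theta)s(\theta))^{1/2}W$.

The centered process is an empirical process indexed by Vapnik--Chervonenkis
classes of bounded dimension. The envelopes
$\delta^{-1/2}\one(|C-\theta|\le\delta\rho)$ are bounded in $L^2$ and are at
most $n^{1/6}$, so the Lindeberg condition holds. The squared $L^2$ distance
between the functions indexed by $u<u'$ is at most
$\mu_\delta(u,u']=q(\theta)(u'-u)+o(1)$, uniformly. These are the hypotheses of
the functional central limit theorem for changing classes (\ref{vdV},
Thm.~19.28). So $Z_n$ converges weakly, in the uniform norm, to
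$(q(\theta)s(\theta))^{1/2}W(u)-q(\theta)u^2/2$.

Thus $\E\tilde M_n(\theta)$ has a limit $\beta_\rho(\theta)$. By Brownian
scaling and monotone convergence, $\beta_\rho(\theta)\uparrow\beta(\theta)$ as
$\rho\to\infty$. Together with Eq.~[\ref{eq:upper}], this shows that
\begin{equation}\label{eq:pointwise}
\delta\,b_n(\theta)\to\beta(\theta)\quad\text{at every regular point.}
\end{equation}
For two distinct regular points the windows are eventually disjoint and the
cross-covariances tend to zero. The two limit processes are then jointly
Gaussian and independent, so
$\operatorname{Cov}(\tilde M_n(\theta),\tilde M_n(\theta'))\to0$.

Suppose first that $h$ is continuous with compact support in $(0,1)$. Bounded
convergence for the mean and the variance gives
$\int h\tilde M_n\to\int h\beta_\rho$ in $L^2$. By Lemma~2 the functions
$\delta b_n$ are uniformly integrable, so $\delta\int hb_n\to\int h\beta$. As
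$\tilde M_n\le\delta M_n$, it follows that
\[
\limsup_{n\to\infty}\E\Big|\delta\int hM_n-\int h\beta\Big|
\le2\int h(\beta-\beta_\rho),
\]
which tends to zero as $\rho\to\infty$. A general $h$ with $\|h\|<\infty$ can
be approximated in the norm $\|\cdot\|$ by such functions. The approximation
errors are controlled by Eq.~[\ref{eq:holder}] and by H\"older's inequality
$\int|g|\beta\le\kappa\|g\|$.

\medskip\noindent\emph{Part (b).} For the upper bound we may assume that
$0<\|\myS\|<\infty$. Since Eq.~[\ref{eq:holder}] is uniform in $P$, we may
also assume that $h$ is continuous with compact support in $(0,1)$. Let
$J=\int h^{3/2}s$ and $\varepsilon>0$. In Eq.~[\ref{eq:affine}] choose
\[
\ell(\theta)=J^{1/3}\big(h(\theta)+\varepsilon\big)^{-1/2}
\big(s(\theta)+\varepsilon\big)^{-1},
\]
with $h$ and $s$ set to zero outside $(0,1)$. Integrating against $h$ and
substituting $\theta=p+\delta u$, we find that $\delta\int hb_n$ is at most
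\[
\frac{2\kappa}3\int\frac h\ell
+\int\!\!\int_\real h(p+\delta u)\,
\E\big(\ell(p+\delta u)s(p)T-|u|\big)_+\,du\,\mu(dp)
+Kn^{-1/12}\int h .
\]
The functions $h$ and $\ell$ are bounded and uniformly continuous, and
$\E T_+^2<\infty$. So the inner integral converges, uniformly in $p\in[0,1]$,
to $\frac\kappa3h(p)\ell(p)^2s(p)^2\le\frac\kappa3J^{2/3}$. This bound does
not depend on $\mu$. As $\varepsilon\to0$, the first term tends to
$\frac{2\kappa}3J^{2/3}$. Hence
$\limsup n^{2/3}\sup_P\E R_n\le\kappa J^{2/3}=\kappa\|\myS\|$.

For the lower bound, let $H$ be arbitrary. Let $g\ge0$ be continuous with
compact support in $(0,1)$ and $\int g^3/s^2=1$. Take the calibrated $P$ under
which $X$ has density $q=g^3/s^2$. Every point is regular and
$\beta=\kappa g$. By Eq.~[\ref{eq:pointwise}] and Fatou's lemma,
\[
\liminf_{n\to\infty}n^{2/3}\sup_P\E R_n\ge\kappa\int g\,dH .
\]
If the supremum of $\int g\,dH$ over such $g$ is finite, then $H$ defines a
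bounded linear functional on $L^3(s^{-2}d\theta)$. By duality, $H$ then has a
density and the supremum equals $\|\myS\|$. If the supremum is infinite, so is
$\|\myS\|$, by H\"older's inequality. This proves the limit. The statement on
attainment follows by inserting $q=h^{3/2}s/J$ in part (c).

\medskip\noindent\emph{Part (d).} Put
$w(\theta)=H[\theta-2\eta,\theta+2\eta]$, which is positive $H$-almost
everywhere. If $|\theta-p|\le\eta$, then $w(\theta)\ge H[p-\eta,p+\eta]$.
Fubini's theorem therefore gives
$\int\mu[\theta-\eta,\theta+\eta]\,w(\theta)^{-1}dH(\theta)\le1$. By
Eq.~[\ref{eq:window}] and the Cauchy--Schwarz inequality,
\[
\limsup_{n\to\infty}n^{1/2}\sup_P\E R_n\le
\Big(\frac2\pi\int(s+\eta)\,w\,dH\Big)^{1/2}.
\]
As $\eta\to0$ we have $w(\theta)\to H(\{\theta\})$, and the upper bound
follows.

Conversely, take atoms $\theta_1<\cdots<\theta_k$ of $H$. Let $X$ be uniform,
and let the CEP equal $\theta_j$ on the $j$th of $k$ consecutive intervals
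with lengths $m_j$ that add up to one. List the cases with $C_i=\theta_j$ in
decreasing order of $X_i$. Then $M_n(\theta_j)$ is at least the maximum of the
centered random walk with steps $Y_i-\theta_j$. By Donsker's theorem and
Fatou's lemma,
$\liminf n^{-1/2}b_n(\theta_j)\ge(2s(\theta_j)m_j/\pi)^{1/2}$. Choose $m_j$
proportional to $s(\theta_j)H(\{\theta_j\})^2$, and let the chosen atoms
exhaust all atoms of $H$. \QEDB

\section*{Appendix D: Tail bound and number of bins}

\paragraph{Theorem 2} For every $n$, the following hold.
\begin{itemize}
\item[(a)] Let $P$ be arbitrary and $t>0$. With probability at least
$1-e^{-t}$, Eq.~[\ref{eq:tail}] holds simultaneously for all scoring rules
with a density $h\le1/s$.
\item[(b)] If $X$ has a continuous distribution and the CEP is nondecreasing,
then the number $\hat k$ of distinct PAV-recalibrated values satisfies
$\E\hat k\le e\,(\pi^2n)^{1/3}+6\log(n+1)$.
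\end{itemize}

\paragraph{Proof} For $y\in\{0,1\}^n$, let $L_p(y)$ be the Bernoulli
likelihood, $\hat L(y)$ its maximum over nondecreasing $p$, and $\hat k(y)$
the number of distinct values of the maximizer, which is the PAV fit. For
$u\ge1$ put
\[
\mathcal Z_n(u)=\sum_{y\in\{0,1\}^n}\hat L(y)\,u^{\hat k(y)} .
\]
At $u=1$ this is a Shtarkov sum (\ref{Shtarkov}). Chardon et
al.~(\ref{Chardon}) use such sums to bound likelihood ratios in logistic
regression. We claim that
\begin{equation}\label{eq:Z}
\log\mathcal Z_n(u)\le\tfrac32(u^2\pi^2n)^{1/3}+2u\log(n+1).
\end{equation}

Every $y$ is, in exactly one way, a concatenation of words with strictly
increasing means such that no initial segment of a word has a smaller mean
than the word itself. These words are the PAV bins. For rational
$\theta\in[0,1]$, let $(U_k)$ be the random walk with steps
$\text{Bernoulli}(\theta)-\theta$. The Sparre Andersen--Spitzer identity
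(\ref{Feller}, Sects.~XII.7 and XVIII.3) gives, for $0<z<1$,
\[
1+\sum_{k\ge1}z^k\,\PP(U_1,\ldots,U_{k-1}\ge0,\ U_k=0)=e^{A_\theta},
\qquad A_\theta=\sum_{k\ge1}\frac{z^k}k\,\PP(U_k=0).
\]
The coefficient of $z^k$ on the left is the total likelihood of the admissible
words of length $k$ and mean $\theta$. With Bernoulli's inequality we get
\[
1+\sum_{n\ge1}\mathcal Z_n(u)z^n=\prod_\theta\big(1+u(e^{A_\theta}-1)\big)
\le\exp\Big(u\sum_\theta A_\theta\Big)
=\exp\Big(u\sum_{k\ge1}\frac{a_kz^k}k\Big).
\]
Here, by Stirling's bounds and comparison of a convex sum with its integral,
\[
a_k=\sum_{j=0}^k\binom kj\Big(\frac jk\Big)^j\Big(1-\frac jk\Big)^{k-j}
\le2+\sum_{j=1}^{k-1}\Big(\frac k{2\pi j(k-j)}\Big)^{1/2}
\le2+\Big(\frac{\pi k}2\Big)^{1/2}.
\]
Put $z=e^{-\tau}$ and use $\sum_ke^{-\tau k}k^{-1/2}\le(\pi/\tau)^{1/2}$. Then
\[
\log\mathcal Z_n(u)\le n\tau+u\pi(2\tau)^{-1/2}+2u\log(1+1/\tau).
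\]
The choice $\tau=\frac12(u\pi/n)^{2/3}\ge1/n$ proves Eq.~[\ref{eq:Z}].

For (a), apply Eq.~[\ref{eq:rep}] with the logarithmic score to the pairs
$(V_i,Y_i)$ of Lemma~1. It gives $\int M_n^*/s=\log(\hat L(y)/L_p(y))$, so that
$\E\exp(\int M_n^*/s)\le\mathcal Z_n(1)$. Every rule with $h\le1/s$ has
$nR_n\le\int M_n^*/s$, and Markov's inequality yields the claim.

For (b), condition on the forecasts and sort them. There are no ties and
$L_p\le\hat L$, so $\E u^{\hat k}\le\mathcal Z_n(u)$. Take $u=e^{3/2}$ and apply
Jensen's inequality. \QEDB

\section*{Appendix E: Serially dependent forecast cases}

\paragraph{Theorem 3} Let $(X_i,Y_i)$ be a stationary sequence with arbitrary
marginal law $P$ and strong mixing coefficients $\alpha(k)$. Let $H$ have a
density $h$, and suppose that either
\begin{itemize}
\item[(i)] $h$ is bounded and $\sum_k\alpha(k)<\infty$, or
\item[(ii)] $hs$ is bounded and $\alpha(k)=O(k^{-a})$ for some $a>1$.
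\end{itemize}
Then $n^{1/2}\,\E(R_n+R_n^0)\to0$. In case (ii), assume further that
$\E\,\myS(X,Y)^\rho<\infty$ for some $\rho>2a/(a-1)$. Then in both cases
\[
n^{1/2}\big(\MCB_n-\MCB,\ \DSC_n-\DSC,\ \UNC_n-\UNC\big)
\]
converges in law to a centered, possibly degenerate normal vector with
covariance matrix $\sum_{k\in\mathbb Z}\operatorname{Cov}(\psi_0,\psi_k)$.

\paragraph{Proof} It suffices to bound $\E R_n$, since $R_n^0$ is a special
case. We use Lemma~1 with independent $\zeta_i$. For an interval
$D\subset(0,1]$, let $\nu_y(D)$ be the empirical minus the true probability of
$\{V\in D,Y=y\}$. The letter $K$ denotes constants that depend only on $h$ and
the mixing coefficients.

\medskip\noindent\emph{Fluctuations.} This step follows Rio's treatment of
empirical distribution functions (\ref{Rio}). Let $\phi_i=\phi(V_i,Y_i)$ with
$|\phi|\le1$ and $\E|\phi_i|\le\varepsilon$. After integrating out the
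$\zeta_i$, Ibragimov's covariance inequality (\ref{Ibragimov}) gives
$|\operatorname{Cov}(\phi_0,\phi_k)|\le4\alpha(k)$ for $k\ge1$. This covariance
is also at most $2\varepsilon$ in absolute value. Apply both bounds to signed
sums of indicators and average over the signs. For disjoint intervals $D_j$
with $\PP(V\in\bigcup_jD_j,Y=y)\le\varepsilon$, this yields
\begin{equation}\label{eq:var}
n\sum_j\E\nu_y(D_j)^2\le\Lambda(\varepsilon):=
\varepsilon+2\sum_{k\ge1}\min\big(4\alpha(k),2\varepsilon\big).
\end{equation}
In both cases $\Lambda(1)<\infty$ and $\Lambda(\varepsilon)\to0$ as
$\varepsilon\to0$. In case (ii), $\Lambda(\varepsilon)\le K\varepsilon^{2\gamma}$
with $\gamma=(a-1)/(2a)\in(0,\frac12)$.

For an integer $L\ge1$, let $\omega_y(D)=2\sum_{l=0}^L\max_{D'}|\nu_y(D')|$,
where $D'$ runs through the $2^l$ equal parts of $D$. A subinterval of $D$ with
endpoints on the finest grid is a disjoint union of at most two parts from
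each level, so $|\nu_y|$ is at most $\omega_y(D)$ on it. By the
Cauchy--Schwarz inequality, in the setting of Eq.~[\ref{eq:var}],
\begin{equation}\label{eq:chain}
n\sum_j\E\omega_y(D_j)^2\le4(L+1)^2\Lambda(\varepsilon).
\end{equation}
Now take $D_j=((j-1)/N,j/N]$ for $j=1,\ldots,N$, and put
$\Omega_j=\omega_0(D_j)+\omega_1(D_j)$. Rounding an arbitrary interval $J$
inward and outward to the finest grid shows that
$|\nu_y(J)|\le2^{1-L}/N+\sum_{j:\,D_j\cap J\ne\emptyset}\Omega_j$.

\medskip\noindent\emph{Drift.} Let $v_\theta=\PP(C\le\theta)$. Almost surely,
$M_n^*(\theta)/n$ is the supremum of
\begin{equation}\label{eq:J}
\pm\big((1-\theta)\nu_1(J)-\theta\nu_0(J)\big)-\int_J|f-\theta|
\end{equation}
over $J=(v,v_\theta]$, with the plus sign, and $J=(v_\theta,v]$, with the
minus sign. Extend $f$ by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. Put
$I_j=[f(\frac{j-3}N),f(\frac{j+2}N)]$, so that $\sum_j|I_j|\le5$.

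List the cells that meet $J$, starting from $v_\theta$. For the first two we
have $\theta\in I_j$. For each later cell $D_j$, its predecessor in the list
lies inside $J$ and contributes at least $\dist(\theta,I_j)/N$ to
$\int_J|f-\theta|$. Hence
\[
\frac{M_n^*(\theta)}n\le\frac{2^{1-L}}N
+\sum_{j=1}^N\Big(\Omega_j-\frac{\dist(\theta,I_j)}N\Big)_+ .
\]
The $j$th term has integral at most $|I_j|\Omega_j+N\Omega_j^2$ with respect
to $\theta$. We apply Eq.~[\ref{eq:chain}] once to single cells and once to
all cells together, and obtain
\begin{equation}\label{eq:dep}
n^{-1/2}\int_0^1b_n\le
K\Big(\frac{2^{-L}n^{1/2}}N+L\,\Lambda(1/N)^{1/2}+\frac{L^2N}{n^{1/2}}\Big).
\end{equation}

\medskip\noindent\emph{Case (i).} Take $N=\lceil2^{-L/2}n^{1/2}\rceil$. For
fixed $L$, the upper limit of the right-hand side of Eq.~[\ref{eq:dep}] is at
most $K(1+L^2)2^{-L/2}$. Letting $L\to\infty$ gives $n^{1/2}\E R_n\to0$.

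\medskip\noindent\emph{Case (ii).} Take $N=\lceil n^{1/3}\rceil$,
$L=\lceil\log_2n\rceil$, and $\eta=n^{-\gamma/6}$. The right-hand side of
Eq.~[\ref{eq:dep}] is $O(n^{-\gamma/3}\log^2n)$, and $h\le K/\eta$ on
$[\eta,1-\eta]$. So this range of thresholds contributes $o(1)$ to
$n^{1/2}\E R_n$. By reflection, it remains to treat $\theta<\eta$.

For $\theta<1/n$ we use $M_n^*(\theta)\le n\theta+\sum_iY_i\one(C_i\le\theta)$,
which gives $b_n(\theta)\le2n\theta$. For $\theta\ge1/n$, let $w$ be the
largest $v\le1$ with $\int_{v_\theta}^vf\le\theta$. Then
$\PP(V\le w,Y=1)\le2\theta$. If $J\subset(0,w]$, the expression in
Eq.~[\ref{eq:J}] is at most $|\nu_1(J)|+\theta|\nu_0(J)|$. Otherwise
$J=(v_\theta,v]$ with $v>w$, and the expression equals
\[
\frac1n\sum_i(\theta-Y_i)\one(V_i\in J)\le
\theta-\frac1n\sum_iY_i\one(v_\theta<V_i\le w)=-\nu_1\big((v_\theta,w]\big).
\]
Rounding and Eq.~[\ref{eq:chain}], applied to the single interval $(0,w]$, now
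give
\[
n^{-1/2}b_n(\theta)\le K\big(n^{-1/2}+(\theta^\gamma+\theta)\log n\big)
\le K\theta^\gamma\log n .
\]
Consequently
$n^{-1/2}\int_0^\eta hb_n\le K(n^{-1/2}+\eta^\gamma\log n)\to0$.

\medskip\noindent\emph{Normality.} Ibragimov's central limit theorem
(\ref{Ibragimov}) applies to stationary sequences that are bounded with
$\sum_k\alpha(k)<\infty$, or that have a finite moment of order $\rho>2$ with
$\sum_k\alpha(k)^{1-2/\rho}<\infty$. In case (i), $\psi_i$ is bounded. In case
(ii), $\myS$ is at most a multiple of the logarithmic score. Since
$\E[Y\mid C]=C$, the logarithmic score of $C$ exceeds $t$ with probability at
most $2e^{-t}$, and the same holds for $r$. So $\psi_i$ has a finite moment of
order $\rho$, and $a(1-2/\rho)>1$. The claim follows from Eq.~[\ref{eq:lin}]
and the Cram\'er--Wold device. \QEDB

\section*{References}

\begin{enumerate}
\small
\item \label{DGJ} T.~Dimitriadis, T.~Gneiting, A.~I.~Jordan, Evaluating
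probabilistic classifiers: Reliability diagrams and score decompositions
revisited. Preprint, arXiv:2008.03033 (2020). Published as: Stable reliability
diagrams for probabilistic classifiers.
\textit{Proc.~Natl.~Acad.~Sci.~U.S.A.}~\textbf{118}, e2016191118 (2021).
\item \label{Brunk} H.~D.~Brunk, Conditional expectation given a
$\sigma$-lattice and applications. \textit{Ann.~Math.~Stat.}~\textbf{36},
1339--1350 (1965).
\item \label{BBBB} R.~E.~Barlow, D.~J.~Bartholomew, J.~M.~Bremner,
H.~D.~Brunk, \textit{Statistical Inference under Order Restrictions}
(Wiley, 1972).
\item \label{GR} T.~Gneiting, J.~Resin, Regression diagnostics meets forecast
evaluation: Conditional calibration, reliability diagrams, and coefficient of
determination. \textit{Electron.~J.~Stat.}~\textbf{17}, 3226--3286 (2023).
\item \label{Arnold} S.~Arnold, E.-M.~Walz, J.~Ziegel, T.~Gneiting,
Decompositions of the mean continuous ranked probability score.
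\textit{Electron.~J.~Stat.}~\textbf{18}, 4992--5044 (2024).
\item \label{DP} T.~Dimitriadis, M.~Puke, Statistical inference for score
decompositions. Preprint, arXiv:2603.04275 (2026).
\item \label{Resin} J.~Resin, Calibration in context: A case study with score
decompositions. Preprint, arXiv:2611.37445 (2026).
\item \label{Zhang} C.-H.~Zhang, Risk bounds in isotonic regression.
\textit{Ann.~Stat.}~\textbf{30}, 528--555 (2002).
\item \label{Bellec} P.~C.~Bellec, Sharp oracle inequalities for least squares
estimators in shape restricted regression. \textit{Ann.~Stat.}~\textbf{46},
745--780 (2018).
\item \label{Groeneboom} P.~Groeneboom, ``Estimating a monotone density,''
\textit{Proc.~Berkeley Conf.~in Honor of Jerzy Neyman and Jack Kiefer},
Vol.~II, 539--555 (1985).
\item \label{Durot} C.~Durot, On the $L_p$-error of monotonicity constrained
estimators. \textit{Ann.~Stat.}~\textbf{35}, 1080--1104 (2007).
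\item \label{Gopalan} P.~Gopalan, K.~Stavropoulos, K.~Talwar, P.~Tankala,
Efficient calibration for decision making. Preprint, arXiv:2511.13699 (2025).
\item \label{Schervish} M.~J.~Schervish, A general method for comparing
probability assessors. \textit{Ann.~Stat.}~\textbf{17}, 1856--1879 (1989).
\item \label{Ehm} W.~Ehm, T.~Gneiting, A.~Jordan, F.~Kr\"uger, Of quantiles
and expectiles: Consistent scoring functions, Choquet representations and
forecast rankings. \textit{J.~R.~Stat.~Soc.~Ser.~B}~\textbf{78}, 505--562
(2016).
\item \label{JLM} S.~Janson, G.~Louchard, A.~Martin-L\"of, The maximum of
Brownian motion with parabolic drift. \textit{Electron.~J.~Probab.}~\textbf{15},
1893--1929 (2010).
\item \label{Rossellini} R.~Rossellini, R.~F.~Barber, Z.~Ren, J.~A.~Soloff, An
analysis of binary isotonic regression: Degrees of freedom and implications
for calibration. Preprint, arXiv:2607.27301 (2026).
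\item \label{Kingman} J.~F.~C.~Kingman, Some inequalities for the queue
GI/G/1. \textit{Biometrika} \textbf{49}, 315--324 (1962).
\item \label{Janson} S.~Janson, Moments of the location of the maximum of
Brownian motion with parabolic drift.
\textit{Electron.~Commun.~Probab.}~\textbf{18} (2013).
\item \label{Sakhanenko} A.~I.~Sakhanenko, Estimates in an invariance
principle (in Russian). \textit{Trudy Inst.~Mat.~(Novosibirsk)} \textbf{5},
27--44 (1985).
\item \label{Shao} Q.-M.~Shao, Strong approximation theorems for independent
random variables and their applications.
\textit{J.~Multivar.~Anal.}~\textbf{52}, 107--130 (1995).
\item \label{KP} J.~Kim, D.~Pollard, Cube root asymptotics.
\textit{Ann.~Stat.}~\textbf{18}, 191--219 (1990).
\item \label{vdV} A.~W.~van der Vaart, \textit{Asymptotic Statistics}
(Cambridge University Press, 1998).
\item \label{Shtarkov} Yu.~M.~Shtarkov, Universal sequential coding of single
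messages. \textit{Probl.~Peredachi Inf.}~\textbf{23}(3), 3--17 (1987).
\item \label{Chardon} H.~Chardon, R.~Pathak, N.~Zhivotovskiy, Beyond modern
asymptotics for log-likelihood ratios in logistic regression. Preprint,
arXiv:2608.02507 (2026).
\item \label{Feller} W.~Feller, \textit{An Introduction to Probability Theory
and Its Applications}, Vol.~II, 2nd ed.~(Wiley, 1971).
\item \label{Rio} E.~Rio, \textit{Asymptotic Theory of Weakly Dependent Random
Processes} (Springer, 2017).
\item \label{Ibragimov} I.~A.~Ibragimov, Some limit theorems for stationary
processes. \textit{Theory Probab.~Appl.}~\textbf{7}, 349--382 (1962).
\end{enumerate}

\end{document}
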